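\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label={\normalfont(\roman*)},leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\EEE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title[A short proof of M\"obius orthogonality]{A short proof of M\"obius orthogonality for $q$-semimultiplicative sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
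We give a short proof of Konieczny's theorem that $q$-semimultiplicative sequences are orthogonal to the M\"obius function. Beyond K\'atai's criterion and the prime number theorem in arithmetic progressions, it uses a telescoping sum, an identity in an abelian group and Pythagoras' theorem. A refinement of the argument extends the theorem to all $q$-quasimultiplicative sequences.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The M\"obius function $\mu$ is expected to have no correlation with any sequence of low complexity. The first instance of this principle is the prime number theorem in arithmetic progressions, in the form
\begin{equation}\label{eq:PNT}
\sum_{\substack{n<N\\ n\equiv b \bmod Q}}\mu(n)=o(N)\quad\text{for all fixed $Q\geq 1$ and $b\geq 0$.}
\end{equation}
Sarnak \cite{Sar} conjectured that $\sum_{n<N}f(n)\mu(n)=o(N)$ whenever $f$ is observed in a topological dynamical system of zero entropy. Known cases include rotations \cite{Dav}, nilsystems \cite{GT} and horocycle flows \cite{BSZ}; many more are surveyed in \cite{FKL}.

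Sequences built from the digits of $n$ in a base $q\geq 2$ form another well-studied family. Mauduit and Rivat treated the sum of digits \cite{MR10} and the Rudin--Shapiro sequence \cite{MR15}, and M\"ullner \cite{Mul} treated all automatic sequences; see \cite{LM,DMRS,MS} for later developments. In those works the same rule is applied at every digit position. For $q$-multiplicative sequences, where the rule may vary with the position, M\"obius orthogonality follows from results of Indlekofer and K\'atai \cite{IK}. Konieczny \cite{Kon} allowed, in addition, interactions between nearby digits.

Following \cite[Definition 3.1]{Kon}, we call a sequence $f$ with values in the unit circle $\UU$ \emph{$q$-semimultiplicative} if $f(0)=1$ and, for some $r\geq0$,
\begin{equation}\label{eq:semi}
f(n+m+k)\,f(m)=f(n+m)\,f(m+k)
\end{equation}
whenever $n,m,k,l\geq 0$ satisfy $k<q^l$, $q^l\mid m$, $m<q^{l+r}$ and $q^{l+r}\mid n$. We then say that $f$ has \emph{gap $\leq r$}. The case $r=0$ gives the $q$-multiplicative sequences. Our aim is a short proof of the main theorem of \cite{Kon}.

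\begin{alphatheorem}[Konieczny]\label{thm:A}
Every $q$-semimultiplicative $f\colon\NN_0\to\UU$ satisfies
\[
\EEE_{n<N}f(n)\mu(n)\to0\quad\text{as }N\to\infty .
\]
\end{alphatheorem}

The proof uses no result from \cite{Kon}, which contains the only earlier proof known to us. The two are compared in Section \ref{sec:outline}.

A sequence $f$ with values in an abelian group is \emph{$q$-quasimultiplicative}, with gap $\leq r$, if
\begin{equation}\label{eq:quasi}
f(n+m)=f(n)f(m)\quad\text{whenever $m<q^l$ and $q^{l+r}\mid n$ for some $l\geq0$.}
\end{equation}
This wider class is defined in \cite{Kon}, after Kropf and Wagner \cite{KW}. The method of \cite{Kon} applies to it only under an additional hypothesis (see Remark 6.4 there). In Section \ref{sec:quasi}, which is not needed for Theorem \ref{thm:A}, we remove that hypothesis. As far as we know, the resulting statement is new.

\begin{alphatheorem}\label{thm:Q}
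The conclusion of Theorem \ref{thm:A} holds for every $q$-quasimultiplicative $f\colon\NN_0\to\UU$.
\end{alphatheorem}

\subsection*{Notation}
The base $q$ is fixed. We put $\NN_0=\{0,1,\dots\}$, $[N]=\{0,\dots,N-1\}$, $e(t)=e^{2\pi it}$ and $\mu(0)=0$, and use $\EE$ for averages over finite sets. The digit of $n$ at position $l$ is the coefficient of $q^l$ in its expansion, and $n|_I$ is obtained from $n$ by keeping the digits at positions in $I$ and setting the others to $0$.

For sequences $(z_l)$ and $(w_l)$ in $\UU$, always indexed by the letter $l$, we write
\[
z_l\approx w_l\quad\text{if}\quad\sum_{l\geq 0}\abs{z_l-w_l}^2<\infty .
\]
By the triangle inequality in $\ell^2$, this is an equivalence relation which respects products and inverses. It is unaffected by shifting the index on both sides.

\section{Proof outline}\label{sec:outline}

Apart from \eqref{eq:PNT}, the only result we quote is the criterion of K\'atai \cite{Kat}; see also Bourgain, Sarnak and Ziegler \cite{BSZ}.

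\begin{theorem}[K\'atai]\label{thm:Katai}
Let $f\colon\NN_0\to\UU$, and assume that
\begin{equation}\label{eq:Katai}
\EEE_{n<N}f(pn)\bar f(p'n)\to0\quad\text{as }N\to\infty
\end{equation}
for all primes $p\neq p'$ outside a finite set. Then $\EE_{n<N}f(n)\mu(n)\to0$.
\end{theorem}

Periodic sequences can violate \eqref{eq:Katai}, and so can sequences close to them. The following is a mean-square form of \cite[Definition 2.2]{Kon}.

\begin{definition}\label{def:ap}
A sequence $f\colon\NN_0\to\UU$ is \emph{almost periodic} if for each $\e>0$ there is $Q\geq 1$ with the following property: for each $N\geq1$, some $Q$-periodic sequence $u_N$ with $\abs{u_N}\leq1$ satisfies $\EE_{n<N}\abs{f(n)-u_N(n)}^2\leq\e$.
\end{definition}

It is enough to check this for $N=q^L\geq Q$. Indeed, the case $N\leq Q$ is trivial, and rounding $N$ up to a power of $q$ costs at most a factor of $q$. Like Konieczny, we deduce Theorem \ref{thm:A} from a dichotomy.

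\begin{alphatheorem}\label{thm:D}
Let $f\colon\NN_0\to\UU$ be $q$-semimultiplicative. If \eqref{eq:Katai} fails for some integers $p>p'\geq1$ coprime to $q$, then $f$ is almost periodic.
\end{alphatheorem}

\begin{proof}[Proof of Theorem \ref{thm:A} assuming Theorem \ref{thm:D}]
By Theorems \ref{thm:Katai} and \ref{thm:D} we may assume that $f$ is almost periodic. With $\e$ and $Q$ as in Definition \ref{def:ap},
\[
\Big|\EEE_{n<N}f(n)\mu(n)\Big|\leq\sqrt\e+\frac1N\sum_{b<Q}\Big|\sum_{\substack{n<N\\ n\equiv b\bmod Q}}\mu(n)\Big|=\sqrt\e+o(1)
\]
by \eqref{eq:PNT}, and $\e$ is arbitrary.
\end{proof}

To prove Theorem \ref{thm:D}, we fix an integer $a$ and slide its digits along the expansion; that is, we look at the integers $aq^l$ as $l$ varies. Put $g(n)=f(pn)\bar f(p'n)$. There are three steps.
\begin{enumerate}
\item If the averages of $g$ do not tend to $0$, then $g(aq^l)\approx1$ for every $a$ (Section \ref{sec:mean}).
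\item This forces $f(aq^l)\approx\zeta^{aq^l}$ for a root of unity $\zeta$ and every $a$ (Section \ref{sec:structure}).
\item Such an $f$ is almost periodic (Section \ref{sec:local}).
\end{enumerate}

Several ingredients are borrowed. For $q$-multiplicative sequences, the summability conditions in (i) and (ii) go back to Delange \cite{Del} and to Indlekofer and K\'atai \cite{IK}. The overall plan and the use of quasimultiplicativity of $g$ come from \cite{Kon}. So does the device, used in Lemma \ref{lem:algebra}, of padding two integers and then separating them by a power of $p'/p$ \cite[Lemma 7.2]{Kon}. Drmota, M\"ullner and Spiegelhofer \cite{DMS} had used related ideas for Zeckendorf expansions.

The simplification comes from working with the relation $\approx$. The proof in \cite{Kon} measures cancellation on each interval of digit positions, and passes between long and short intervals by means of a convergence criterion and a six-term identity. It then proves an inverse theorem with error terms on each short interval, using a shadowing lemma, and matches the frequencies found on different intervals. None of this is needed here. Step (i) is a telescoping sum. Its conclusion is an exact equation in the group of sequences modulo $\approx$, so that step (ii) is algebra, carried out for all positions at once. Step (iii) is Pythagoras' theorem.

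\section{Digital identities}\label{sec:digits}

We need three immediate consequences of the definitions.

\begin{lemma}\label{lem:basic}
Let $f\colon\NN_0\to\UU$.
\begin{enumerate}
\item If $f$ is $q$-semimultiplicative, then it is $q$-quasimultiplicative.
\item If $f$ is $q$-quasimultiplicative and $p>p'\geq 1$, then so is $f(pn)\bar f(p'n)$.
\item If $f$ is $q$-semimultiplicative with gap $\leq r$, and $l\geq r$, then $f(n)/f(n|_{[l-r,l+r]})$ does not depend on the digit of $n$ at position $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $m=0$ in \eqref{eq:semi}. For (ii), if $p\leq q^c$ then $m<q^l$ implies $pm,p'm<q^{l+c}$, so the gap grows by at most $c$. For (iii), \eqref{eq:semi} with $l+1$ in place of $l$ shows that $f(n)/f(n|_{[0,l+r]})$ depends only on the digits above position $l$. With $l-r$ in place of $l$, it shows that $f(n|_{[0,l+r]})/f(n|_{[l-r,l+r]})$ depends only on the digits below position $l$.
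\end{proof}

\section{Mean values}\label{sec:mean}

In this section we show that every value $g(aq^l)\neq1$ causes cancellation. We use the inequality
\begin{equation}\label{eq:parallelogram}
\abs{1+z}=\sqrt{4-\abs{1-z}^2}\leq2-\tfrac14\abs{1-z}^2\qquad(z\in\UU).
\end{equation}

\begin{proposition}\label{prop:mean}
Let $g\colon\NN_0\to\UU$ be $q$-quasimultiplicative, and suppose that $\delta=\limsup_{N\to\infty}\abs{\EE_{n<N}g(n)}>0$. Then $g(aq^l)\approx1$ for every $a\geq0$.
\end{proposition}

\begin{proof}
A \emph{block of level $l$} is a set $n+[q^l]$ with $n\geq 0$ and $q^l\mid n$. Let $M_l$ be the supremum of $\abs{\EE_{m\in I}g(m)}$ over all blocks $I$ of level $l$. Every block of level $l+1$ is a disjoint union of blocks of level $l$, and so is $[N]$, apart from fewer than $q^l$ elements. Hence
\[
1=M_0\geq M_1\geq M_2\geq\dots\geq\delta .
\]

Let $g$ have gap $\leq s$. Since $g(0)=1$, we may assume $a\geq1$. Choose $B$ with $a<q^{B-2s}$ and put $z_l=g(aq^{l+s})$. If $q^{l+B}\mid n$ and $m<q^l$, then \eqref{eq:quasi} gives
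\[
g(n+aq^{l+s}+m)=g(n)\,z_l\,g(m)=z_l\,g(n+m).
\]
Thus, among the $q^B$ blocks of level $l$ that make up $n+[q^{l+B}]$, there are two on which the averages of $g$ differ by the factor $z_l$. Taking these two together, we get
\[
q^BM_{l+B}\leq\big(q^B-2+\abs{1+z_l}\big)M_l\leq q^BM_l-\tfrac\delta4\abs{1-z_l}^2 .
\]
Therefore $\frac\delta4\sum_l\abs{1-z_l}^2\leq q^B\sum_l(M_l-M_{l+B})\leq Bq^B$.
\end{proof}

\section{Local control}\label{sec:local}

For $q$-semimultiplicative sequences, the values at the integers $aq^l$ control the whole sequence. The proof is the usual martingale bound for the variance of a function with bounded differences, a weak form of the Efron--Stein inequality \cite{ES}.

\begin{proposition}\label{prop:local}
Let $h\colon\NN_0\to\UU$ be $q$-semimultiplicative, with $h(aq^l)\approx1$ for every $a\geq0$. Then $h$ is almost periodic.
\end{proposition}

\begin{proof}
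Let $h$ have gap $\leq r$, and for $l\geq r$ put
\[
c_l=2\max_{a<q^{2r+1}}\abs{h(aq^{l-r})-1}.
\]
Then $\sum_lc_l^2<\infty$. By Lemma \ref{lem:basic}(iii), altering the digit of $n$ at position $l$ changes $h(n)$ by at most $c_l$.

Let $r\leq K\leq L$. For $l\leq L$, let $h_l(n)$ be the average of $h(m)$ over all $m<q^L$ with $m\equiv n\bmod q^l$; thus $h_L=h$ on $[q^L]$. We obtain $h_l$ from $h_{l+1}$ by averaging over the digit at position $l$, so $\abs{h_{l+1}-h_l}\leq c_l$ for $K\leq l<L$. The difference $h_{l+1}-h_l$ has period $q^{l+1}$ and mean zero on each residue class modulo $q^l$. These differences are therefore pairwise orthogonal on $[q^L]$, and
\[
\EEE_{n<q^L}\abs{h(n)-h_K(n)}^2\leq\sum_{l\geq K}c_l^2 .
\]
The right side does not depend on $L$ and tends to $0$ as $K\to\infty$, while $h_K$ is $q^K$-periodic and bounded by $1$.
\end{proof}

\section{Dilation-invariant sequences}\label{sec:structure}

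We now solve the equation $\Phi(pn)=\Phi(p'n)$ in an arbitrary abelian group. Throughout this section, $p>p'\geq1$ are integers coprime to $q$.

\begin{lemma}\label{lem:algebra}
Let $\Phi$ be a $q$-quasimultiplicative sequence in an abelian group, with $\Phi(pn)=\Phi(p'n)$ for all $n\geq 0$. Then there is $k\geq 0$ such that $\Phi(aq^k)=\Phi(q^k)^a$ for all $a\geq0$.
\end{lemma}

\begin{proof}
Let $\Phi$ have gap $\leq r$. Take $P=p^t$ and $P'=(p')^t$ with $t$ so large that $P\geq2q^rP'$, and take $k$ with $q^{k-r}\geq P$. Applying the hypothesis $t$ times gives $\Phi(Pn)=\Phi(P'n)$ for all $n$.

Given $a\geq0$, choose $j$ with $(a+1)q^k<q^j$. As $P$ is coprime to $q$, there are multiples of $P$ of the form
\[
x=q^k+\xi\quad(0\leq\xi<q^{k-r}),\qquad y=aq^k+\eta\quad(\eta\geq0,\ q^{j+r}\mid\eta).
\]
The integers $x'=P'x/P$ and $y'=P'y/P$ satisfy $x'<q^{k-r}$ and $q^k\mid y'$. Hence
\[
\Phi(x+y)=\Phi(x'+y')=\Phi(x')\Phi(y')=\Phi(x)\Phi(y).
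\]
By \eqref{eq:quasi}, the two ends of this equation expand to
\[
\Phi(\xi)\,\Phi\big((a+1)q^k\big)\,\Phi(\eta)=\Phi(\xi)\,\Phi(q^k)\,\Phi(aq^k)\,\Phi(\eta).
\]
Cancel $\Phi(\xi)\Phi(\eta)$ and induct on $a$, starting from $\Phi(0)=1$.
\end{proof}

\begin{proposition}\label{prop:structure}
Let $f\colon\NN_0\to\UU$ be $q$-quasimultiplicative, with $f(paq^l)\approx f(p'aq^l)$ for every $a\geq0$. Then there are $K\geq0$ and $\zeta\in\UU$ such that $\zeta^{(p-p')q^K}=1$ and $f(aq^l)\approx\zeta^{aq^l}$ for every $a\geq0$.
\end{proposition}

\begin{proof}
Sequences in $\UU$ modulo $\approx$ form an abelian group. Let $\Phi(a)$ be the class of $(f(aq^l))_{l\geq 0}$. Each sequence $a\mapsto f(aq^l)$ satisfies \eqref{eq:quasi} with the same $r$ as $f$, hence so does $\Phi$. Lemma \ref{lem:algebra} and a shift of the index give
\begin{equation}\label{eq:linear}
f(aq^l)\approx f(q^l)^a\quad\text{for every }a\geq0 .
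\end{equation}

Put $d=p-p'$. Comparing the cases $a=p$ and $a=p'$ of \eqref{eq:linear}, we get $f(q^l)^d\approx1$. Every $z\in\UU$ lies within $\abs{z^d-1}$ of a $d$-th root of unity, so $f(q^l)\approx\zeta_l$ for some $d$-th roots of unity $\zeta_l$. The case $a=q$ now reads $\zeta_{l+1}\approx\zeta_l^q$. Both sides lie in a fixed finite set, so $\zeta_{l+1}=\zeta_l^q$ for all $l\geq K$, say. Choose $\zeta$ with $\zeta^{q^K}=\zeta_K$. Then $\zeta^{dq^K}=1$ and $\zeta_l=\zeta^{q^l}$ for $l\geq K$, and \eqref{eq:linear} gives the claim.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By Lemma \ref{lem:basic}, both $f$ and $g(n)=f(pn)\bar f(p'n)$ are $q$-quasimultiplicative. Since \eqref{eq:Katai} fails, Proposition \ref{prop:mean} gives $g(aq^l)\approx1$ for every $a$. By Proposition \ref{prop:structure}, there is a root of unity $\zeta$ such that $h(n)=f(n)\zeta^{-n}$ satisfies $h(aq^l)\approx1$ for every $a$. The sequence $h$ is again $q$-semimultiplicative, so it is almost periodic by Proposition \ref{prop:local}. As $\zeta^n$ is periodic, $f(n)=h(n)\zeta^n$ is almost periodic too.
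\end{proof}

This completes the proof of Theorem \ref{thm:A}.

\section{Quasimultiplicative sequences}\label{sec:quasi}

In this supplementary section we prove Theorem \ref{thm:Q}. Only Proposition \ref{prop:local} required more than \eqref{eq:quasi}. To replace it, we let the digits below position $l$ be random rather than zero. For $F\colon\NN_0\to\UU$, write $\Delta_{a,l}F(x)=F(aq^l+x)\bar F(x)$, and call $F$ \emph{flat} if
\[
\sum_{l\geq 0}\ \EEE_{x<q^l}\abs{\Delta_{a,l}F(x)-1}^2<\infty\quad\text{for every }a\geq0 .
\]

In the three lemmas below, $g,h\colon\NN_0\to\UU$ are $q$-quasimultiplicative with gap $\leq s$, where $s\geq1$, and implied constants may depend on $q$ and $s$. As in \cite{KW}, we cut expansions at runs of zeros. For $x<q^l$, let $\tau_l(x)$ be the largest $j\in[0,l-s]$ with $x|_{[j,j+s)}=0$, or $0$ if there is none. Digits in disjoint windows of length $s$ are independent, so there is $\theta=\theta(q,s)\in(0,1)$ such that, for uniformly random $x<q^l$,
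\begin{equation}\label{eq:tail}
\PP\big(\tau_l(x)\leq j\big)\ll\theta^{l-j}\qquad(0\leq j\leq l).
\end{equation}
The \emph{cell} of $x$ is the block of level $\tau_l(x)$ containing $x$. The function $\tau_l$ is constant on each cell, so the cells partition $[q^l]$. By \eqref{eq:quasi}, $\Delta_{a,l}g$ and $\Delta_{a,l}h$ are constant on each cell.

\begin{lemma}\label{lem:q1}
If $\delta=\limsup_{N\to\infty}\abs{\EE_{n<N}g(n)}>0$, then $g$ is flat.
\end{lemma}

\begin{proof}
Let $M_l$ be as in the proof of Proposition \ref{prop:mean}. Given $a\geq1$, choose $B$ with $a<q^{B-s}$ and put $z_l=\Delta_{a,l}g$. If $q^{l+B}\mid n$ and $x<q^l$, then $g(n+aq^l+x)=z_l(x)g(n+x)$. Summing over these two blocks cell by cell, and then using \eqref{eq:parallelogram}, we get
\begin{align*}
q^BM_{l+B}&\leq(q^B-2)M_l+\EEE_{x<q^l}\abs{1+z_l(x)}M_{\tau_l(x)}\\
&\leq q^BM_l-\frac\delta4\EEE_{x<q^l}\abs{1-z_l(x)}^2+2\EEE_{x<q^l}\big(M_{\tau_l(x)}-M_l\big).
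\end{align*}
By \eqref{eq:tail}, the sum of the last term over $l$ is
\[
\ll\sum_{k\geq 1}\theta^k\sum_{l\geq k}(M_{l-k}-M_l)\leq\sum_{k\geq 1}k\theta^k<\infty .
\]
The claim follows by telescoping as before.
\end{proof}

\begin{lemma}\label{lem:q2}
If $h$ is flat, then it is almost periodic.
\end{lemma}

\begin{proof}
Let $n$ be uniformly random in $[q^L]$. For $l<L$, define $X_l\in(-\frac12,\frac12]$ by $e(X_l)=h(n|_{[0,l]})\bar h(n|_{[0,l)})$. The numbers $\sigma_l=(\EE X_l^2)^{1/2}$ do not depend on $L$, and flatness gives $\sum_l\sigma_l^2<\infty$.

For $j<l$, let $A$ be the event $\tau_l(n|_{[0,l)})\leq j$. Both $A$ and $X_l1_{A^c}$ depend only on the digits above position $j$, so they are independent of $X_j$. By Cauchy--Schwarz and \eqref{eq:tail},
\[
\abs{\operatorname{Cov}(X_j,X_l)}=\abs{\EE\big[(X_j-\EE X_j)1_A\,X_l\big]}\leq\sigma_j\PP(A)^{1/2}\sigma_l\ll\theta^{(l-j)/2}(\sigma_j^2+\sigma_l^2).
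\]
Hence, for $K\leq L$, the sum $S=\sum_{K\leq l<L}X_l$ has variance $\ll\sum_{l\geq K}\sigma_l^2$. Since $h(n)=h(n|_{[0,K)})e(S)$, we obtain
\[
\EEE_{n<q^L}\abs{h(n)-h(n|_{[0,K)})e(\EE S)}^2\ll\sum_{l\geq K}\sigma_l^2,
\]
which is the required $q^K$-periodic approximation.
\end{proof}

\begin{lemma}\label{lem:q3}
Let $p>p'\geq1$ be coprime to $q$. If $h(pn)\bar h(p'n)$ is flat and $h(aq^l)\approx1$ for every $a\geq 0$, then $h$ is flat.
\end{lemma}

\begin{proof}
Products of flat sequences are flat. If $F$ is flat and $m\geq1$ is coprime to $q$, then $F(mn)$ is flat as well. Indeed, $x\mapsto y=mx\bmod q^l$ permutes $[q^l]$, and $mx=cq^l+y$ for some $c<m$, so that
\[
\abs{F\big(m(aq^l+x)\big)-F(mx)}\leq\sum_{c<m}\abs{\Delta_{ma+c,l}F(y)-\Delta_{c,l}F(y)} .
\]
Take $P=p^t$ and $P'=(p')^t$ with $P\geq q^sP'$. Then $G(n)=h(Pn)\bar h(P'n)$ is flat, being the product of the dilates of $h(pn)\bar h(p'n)$ by $p^i(p')^{t-1-i}$ for $0\leq i<t$.

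Given $a$, choose $j$ with $a<q^j$, and then $b,\eta\geq0$ with $Pb=a+\eta$ and $q^{j+s}\mid\eta$. Let $l\geq s$ and $x=Pu<q^l$. Then $P'u<q^{l-s}$ and $aq^l+x<q^{j+l}$, so \eqref{eq:quasi} gives
\[
\Delta_{b,l}G(u)=h(\eta q^l)\,\bar h(P'bq^l)\,\Delta_{a,l}h(x).
\]
Since $G$ is flat and $h(\eta q^l)\bar h(P'bq^l)\approx1$, it follows that
\[
\sum_{l\geq 0}q^{-l}\sum_{x<q^l,\ P\mid x}\abs{\Delta_{a,l}h(x)-1}^2<\infty .
\]
It remains to drop the condition $P\mid x$. Recall that $\Delta_{a,l}h$ is constant on cells. In a cell of size at least $P$, the multiples of $P$ have density at least $1/(2P)$. By \eqref{eq:tail}, the remaining cells cover a proportion $O_P(\theta^l)$ of $[q^l]$, which is summable in $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q}]
As in Section \ref{sec:outline}, it suffices to prove Theorem \ref{thm:D} for $q$-quasimultiplicative $f$. Construct $g$, $\zeta$ and $h$ exactly as in Section \ref{sec:main}, and let $s\geq 1$ bound the gaps of $g$ and $h$. By Lemma \ref{lem:q1}, $g$ is flat. The sequence $\zeta^{-(p-p')n}$ has period $q^K$ by Proposition \ref{prop:structure}, so it is flat too, and hence so is $h(pn)\bar h(p'n)=g(n)\zeta^{-(p-p')n}$. By Lemmas \ref{lem:q3} and \ref{lem:q2}, $h$ is almost periodic, and therefore so is $f$.
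\end{proof}

\end{document}
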